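\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.5in]{geometry}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Hh}{\mathbf{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\tor}{\mathrm{tor}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\res}{res}

\begin{document}
\title[Oeljeklaus-Toma manifolds by elementary means]{The arithmetic invariants of Oeljeklaus-Toma manifolds, by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braunling showed how to recover a number field with one complex place from the fundamental group of its Oeljeklaus-Toma manifold. He also computed the first homology and the volume, and studied the smallest volume. We give short proofs of all four results from textbook number theory. The volume is that of a product of two parallelepipeds. This also reveals a missing factor in the original formula, a power of two which counts signs of units. The smallest surface is found without analytic regulator bounds and without tables of fields.
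\end{abstract}
\maketitle

Throughout, $K$ is a number field with $s\geq1$ real places and \textit{exactly one} complex place, $U:=\OK^{\times,+}$ is its group of totally positive units, and $\Hh$ is the upper half plane. The Oeljeklaus-Toma manifold of $K$ is the compact complex manifold
\[
X:=(\Hh^s\times\C)/\Gamma,\qquad\Gamma:=\OK\rtimes U,
\]
constructed in \cite{OT}, where it is also given a locally conformally K\"ahler metric. Braunling \cite{Br} relates the topology and the volume of $X$ to the arithmetic of $K$ in four propositions. The purpose of this note is to prove them again, more simply. We keep his numbering, and all references to \cite{Br} are to the arXiv text of March 2015.

We write $K^{\mathrm g}$ for the Galois closure of $K/\Q$, and $\Delta_K$, $R_K$, $h_K$, $\zeta_K$ for the discriminant, regulator, class number and zeta function of $K$. The abelianization of a group $G$ is $G_\ab$, and $G_{\ab,\fr}$ is $G_\ab$ modulo torsion.\medskip

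Firstly, the group $\pi_1(X)$ remembers the field.

\begin{proposition}\label{prop_field}
The kernel $\varkappa$ of $\pi_1(X)\to\pi_1(X)_{\ab,\fr}$ is isomorphic to $\Z^{s+2}$. Let
\[
\rho:\pi_1(X)_{\ab,\fr}\longrightarrow\operatorname{Aut}(\varkappa)\simeq\operatorname{GL}_{s+2}(\Z)
\]
be the action by conjugation. Then the $\Q$-span of the image of $\rho$ is a field isomorphic to $K$, and the complex eigenvalues of the matrices in this image generate $K^{\mathrm g}$.
\end{proposition}

Secondly, the torsion in the first homology is a residue ring. As is pointed out in \cite{Br}, the idea goes back to Parton and Vuletescu \cite[Thm.~4.2]{PV}.

\begin{proposition}\label{prop_homology}
Let $J\subseteq\OK$ be the ideal generated by the elements $1-u$, $u\in U$. Then $H_1(X,\Z)_\tor\cong\OK/J$ canonically. Hence $s+2$ elements suffice to generate this group.
\end{proposition}

Thirdly, there is the volume formula. We normalize the metric as in the computations of \cite{Br}, see \S\ref{sect_form}, and put
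\[
q_K:=[\OK^\times:\pm U].
\]
This is half the number of sign patterns which units take at the real places.

\begin{proposition}\label{prop_volume}
For every $K$ we have
\begin{align*}
\Vol(X)&=q_K\cdot\frac{s+1}{4^s\cdot2^{s^2}}\cdot\sqrt{|\Delta_K|}\cdot R_K\\
&=q_K\cdot\frac{s+1}{2^{3s+s^2}h_K}\cdot|\Delta_K|\cdot\pi^{-1}\cdot\res_{t=1}\zeta_K(t).
\end{align*}
\end{proposition}

The factor $q_K$ is absent from \cite[Prop.~3]{Br}. The formula printed there is therefore correct exactly when $q_K=1$, which includes all surfaces. It is false in general, and no other normalization of the metric repairs it; see Example \ref{ex_signs}. The statement up to a rational factor, as recorded in \cite{BV}, is unaffected. So is the last of the four results:

\begin{proposition}\label{prop_smallest}
In each dimension $s+1$, the volumes of Oeljeklaus-Toma manifolds have a minimum, and only finitely many manifolds attain it. For surfaces the minimum is $0.337146\ldots$, and it is attained only for $K\simeq\Q[T]/(T^3-T+1)$.
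\end{proposition}

The only earlier proofs of these statements known to us are those of \cite{Br}, so let us say what changes. The volume is obtained there by passing to a subgroup of index $2^s$, realizing it in $\operatorname{SL}_2(\OK)$, building a fundamental domain with varying fibres in Iwasawa coordinates, and converting this into a product domain. It is observed in \cite{Br} that the volume form is Euclidean in the variables $\log y_j$, and that the subgroup could be avoided. We use these variables from the outset, and the entire construction shrinks to one sentence. The underlying torus bundle structure is due to \cite{OT}, and the use of a coframe in which the metric is constant comes from Kasuya's description of $X$ as a solvmanifold \cite{Ka}.

For Propositions \ref{prop_field} and \ref{prop_homology} we write down the abelianization directly and take the span of all units at once. No diagram chase and no primitive unit are needed. For Proposition \ref{prop_smallest}, the proof in \cite{Br} rests on Friedman's analytic regulator bounds \cite{Fr} and on knowing the cubic field of smallest discriminant. We replace these by the pigeonhole principle and by evaluating a cubic polynomial at $\pm1$.

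\section{Preparations}

Let $\sigma_1,\dots,\sigma_s$ be the real embeddings of $K$, and let $\sigma_{s+1}$ be one of the two others. Give $V:=\R^s\times\C$ its Lebesgue measure and its componentwise product, and put
\[
\sigma:=(\sigma_1,\dots,\sigma_{s+1}):K\to V,\qquad
\ell:=(\log|\sigma_1|,\dots,\log|\sigma_s|):\OK^\times\to\R^s.
\]
We use the following classical facts; see \cite[Ch.~I, III, VII]{Ne}.

\begin{enumerate}
\item[(a)] $\sigma(\OK)$ is a lattice in $V$ of covolume $\frac12\sqrt{|\Delta_K|}$.
\item[(b)] (Dirichlet) The unit rank of a number field is its number of infinite places minus one. For our $K$, the kernel of $\ell$ is $\{\pm1\}$, and its image is a lattice in $\R^s$ of covolume $R_K$.
\item[(c)] (Class number formula) $\res_{t=1}\zeta_K(t)=2^s\pi h_KR_K/\sqrt{|\Delta_K|}$.
\item[(d)] (Hermite, Minkowski) Only finitely many number fields have discriminant of absolute value below a given bound. For our $K$ we have $\sqrt{|\Delta_K|}\geq\frac\pi4\cdot\frac{n^n}{n!}$, where $n=s+2$.
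\end{enumerate}

Since $U$ contains the square of every unit and does not contain $-1$, fact (b) shows that $\ell$ maps $U\simeq\Z^s$ isomorphically onto a lattice of covolume
\begin{equation}\label{eq_narrow}
R_K^+:=[\ell(\OK^\times):\ell(U)]\cdot R_K=q_KR_K.
\end{equation}
Every $u\in U$ has norm $+1$, that is,
\begin{equation}\label{eq_norm}
\sigma_1(u)\cdots\sigma_s(u)\cdot|\sigma_{s+1}(u)|^2=1.
\end{equation}

An element $(a,u)\in\Gamma$ acts on $\Hh^s\times\C$ by $z_j\mapsto\sigma_j(u)z_j+\sigma_j(a)$. Write $z_j=x_j+iy_j$ and take
\[
w:=(x_1,\dots,x_s,z_{s+1})\in V,\qquad r:=(\log y_1,\dots,\log y_s)\in\R^s
\]
as global coordinates. The action becomes
\begin{equation}\label{eq_action}
(a,u)\cdot(w,r)=\bigl(\sigma(u)w+\sigma(a),\ r+\ell(u)\bigr).
\end{equation}
It is free and properly discontinuous, because $\ell(U)$ and $\sigma(\OK)$ are lattices. Thus $\pi_1(X)\simeq\Gamma$. Renumbering the real embeddings, or conjugating $\sigma_{s+1}$, replaces $X$ by an isometric manifold. As in \cite{Br}, we do not distinguish between these finitely many choices.

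\section{The abelianization}

\begin{lemma}\label{lem_ab}
We have $\Gamma_\ab=(\OK/J)\times U$. The first factor is the torsion subgroup.
\end{lemma}

\begin{proof}
The group $U$ acts trivially on $\OK/J$, so $\Gamma/J=(\OK/J)\times U$ is abelian. Conversely, $J$ is additively generated by the elements $(1-u)a$, and $((1-u)a,1)$ is the commutator of $(a,1)$ and $(0,u)$. Hence $[\Gamma,\Gamma]=J$. Finally, $\OK/J$ is finite because $J\neq0$, and $U$ is torsion-free.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop_homology}]
Combine the lemma with $H_1(X,\Z)=\Gamma_\ab$ and $\OK\simeq\Z^{s+2}$.
\end{proof}

\section{Proof of Proposition \ref{prop_field}}

\begin{proof}
By Lemma \ref{lem_ab} we have $\Gamma_{\ab,\fr}=U$ and $\varkappa=\OK$, and $\rho(u)$ is multiplication by $u$. The $\Q$-span of $\rho(U)$ is therefore isomorphic to the subfield $L:=\Q[U]$ of $K$. A proper subfield of $K$ has degree at most $(s+2)/2$, hence unit rank at most $s/2$. But $L$ contains $U\simeq\Z^s$, so $L=K$.

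The eigenvalues of $\rho(u)$ are the numbers $\tau(u)$, where $\tau$ runs through the embeddings $K\to\C$. As $U$ spans $K$, they generate the compositum of the fields $\tau(K)$, which is $K^{\mathrm g}$.
\end{proof}

\begin{remark}
The equality $\Q[U]=K$ says that $X$ is of simple type in the sense of \cite{OT}. It is also deduced from a comparison of ranks in \cite{Br}. The ring generated by $U$ is used in a similar way in \cite{BV}, to study automorphisms.
\end{remark}

\section{\label{sect_form}The metric and its volume form}

Put $Y:=y_1\cdots y_s$. The canonical metric is $Y$ times the K\"ahler metric $\sum(\partial_{z_k}\partial_{\bar z_l}\phi)\,\dd z_k\,\dd\bar z_l$ with potential $\phi:=2^{-s}Y^{-1}+2|z_{s+1}|^2$.\footnote{In \cite{Br} the potential is displayed with $|z_{s+1}|^2$, but the matrix of the metric, the K\"ahler form and all numerical values there correspond to $2|z_{s+1}|^2$. We follow the latter. Taking $c|z_{s+1}|^2$ multiplies every volume by $c/2$.} For $k,l\leq s$ we have
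\[
\partial_{z_k}\partial_{\bar z_l}Y^{-1}=\tfrac14\,\partial_{y_k}\partial_{y_l}Y^{-1}=\frac{1+\delta_{kl}}{4y_ky_lY}.
\]
In the coframe $e_j:=\dd z_j/y_j$ ($j\leq s$), $e_{s+1}:=\sqrt Y\,\dd z_{s+1}$, the metric thus reads
\begin{equation}\label{eq_metric}
2^{-s-2}\bigl(|e_1|^2+\dots+|e_s|^2+|e_1+\dots+e_s|^2\bigr)+2|e_{s+1}|^2.
\end{equation}
The group $\Gamma$ fixes $e_1,\dots,e_s$, and by Equation \ref{eq_norm} it fixes $|e_{s+1}|^2$. So the metric descends to $X$.

\begin{lemma}\label{lem_form}
The volume element is $c_s\,\dd w\,\dd r$, where $c_s:=2(s+1)\cdot2^{-s(s+2)}$.
\end{lemma}

\begin{proof}
The Hermitian form in the bracket of Equation \ref{eq_metric} has eigenvalue $s+1$ on $(1,\dots,1)$ and eigenvalue $1$ on the orthogonal complement. So the whole form has determinant $c_s$. The volume element is this determinant times
\[
\prod_{j=1}^{s+1}\tfrac i2\,e_j\wedge\bar e_j=\frac{Y}{Y^2}\prod_{j=1}^{s+1}\dd x_j\,\dd y_j=\dd w\,\dd r.\qedhere
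\]
\end{proof}

\section{The volume}

\begin{proof}[Proof of Prop.~\ref{prop_volume}]
Let $P\subset V$ and $Q\subset\R^s$ be half-open fundamental parallelepipeds for $\sigma(\OK)$ and $\ell(U)$. Given $(w,r)$, there is exactly one $u\in U$ with $r+\ell(u)\in Q$, and then exactly one $a\in\OK$ with $\sigma(u)w+\sigma(a)\in P$. By Equation \ref{eq_action}, this says that $P\times Q$ is a fundamental domain for $\Gamma$. Lemma \ref{lem_form}, fact (a) and Equation \ref{eq_narrow} now give
\begin{equation}\label{eq_volume}
\Vol(X)=c_s\cdot\tfrac12\sqrt{|\Delta_K|}\cdot R_K^+,
\end{equation}
which is the first formula. The second follows from (c).
\end{proof}

The discrepancy with \cite{Br} arises in the last step of the computation there. The lattice $\ell(U^2)$ is assigned the covolume $2^sR_K$, whereas its covolume is $2^sR_K^+$. If $s=1$, then $\OK^\times=\pm U$ and the two agree. For $s=2$ they may or may not:

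\begin{example}\label{ex_signs}
The polynomial $T^4-T-1$ is irreducible modulo $2$. It is convex and negative at $0$, so it has exactly two real roots, of opposite signs. In the field it defines, $T$ is therefore a unit outside $\pm U$, and $q_K=2$. The volume is twice the value listed for this field in \cite{Br}.

The field $K=\Q(\sqrt[4]3)$ also has $s=2$. The norm of a unit $\varepsilon$, taken through $\Q(\sqrt3)$, has the form $m^2-3n^2$ with $m,n\in\Z$. Reduction modulo $3$ shows that it is not $-1$. Hence $\sigma_1(\varepsilon)\sigma_2(\varepsilon)>0$ for all units, and $q_K=1$. So $\Vol(X)/(\sqrt{|\Delta_K|}R_K)$ is not a function of $s$ alone.
\end{example}

\section{Smallest volume}

Two lower bounds for $R_K^+$ are needed. The first is a standard argument in the style of Kronecker and Blichfeldt.

\begin{lemma}\label{lem_regulator}
There is an integer $N_s$, depending only on $s$, such that $R_K^+\geq1/N_s$.
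\end{lemma}

\begin{proof}
Let $N_s$ be the number of algebraic integers in $\C$ of degree at most $s+2$ all of whose conjugates have absolute value at most $e^s$. It is finite, since their minimal polynomials have bounded integer coefficients. If $u\in U$ and $\ell(u)\in[-1,1]^s$, then $\sigma_1(u)$ is one of these numbers by Equation \ref{eq_norm}. Thus the projection $[0,1]^s\to\R^s/\ell(U)$ is at most $N_s$-to-one. Comparing volumes gives $1\leq N_sR_K^+$.
\end{proof}

The second concerns $s=1$, where we view $K\subset\R$ through $\sigma_1$. Let $\theta=1.3247179\ldots$ be the real root of $T^3-T-1$. Siegel \cite{Si} proved that $\theta$ is the smallest Pisot number. We only need an easy statement of this kind about cubic units, which we prove directly.

\begin{lemma}\label{lem_cubic}
If $s=1$ and $u>1$ is a unit of $K$, then $u=\theta$ or $u>1.46$.
\end{lemma}

\begin{proof}
The unit $u$ is irrational of norm $1$, so its minimal polynomial has the form $f=T^3-aT^2+bT-1$. As $u$ is the only real root, $f(1)$ and $f(-1)$ are negative integers. This means
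\[
-a-1\leq b\leq a-1,
\]
and in particular $a\geq0$. If $a=0$, then $b=-1$ and $u=\theta$. If $a\geq1$, then
\[
0=f(u)\leq u^3-u^2-1-(a-1)(u^2-u)\leq u^2(u-1)-1.
\]
Since $1.46^2\cdot0.46<1$, this forces $u>1.46$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop_smallest}]
Fix $s$. Fields of this signature exist \cite[Remark 1.1]{OT}. By Equation \ref{eq_volume} and Lemma \ref{lem_regulator}, a bound on $\Vol(X)$ bounds $|\Delta_K|$, and by (d) this leaves finitely many fields. The first claim follows.

Now let $s=1$, and let $u>1$ generate $U$. Then $\Vol(X)=\frac14\sqrt{|\Delta_K|}\log u$. Fact (d) gives $|\Delta_K|\geq(9\pi/8)^2>12$, so $|\Delta_K|\geq13$. If $K\neq\Q(\theta)$, Lemma \ref{lem_cubic} yields
\[
\Vol(X)>\tfrac14\sqrt{13}\,\log1.46>\tfrac14\cdot3.6\cdot0.378>0.34.
\]
If $K=\Q(\theta)$, then $\theta$ is a positive power of $u$. So $u\leq\theta$, and the lemma gives $u=\theta$. The discriminant $-23$ of $T^3-T-1$ is square-free, so it equals $\Delta_K$, and
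\[
\Vol(X)=\tfrac14\sqrt{23}\,\log\theta=0.337146\ldots<0.34.
\]
Finally, $-\theta$ is a root of $T^3-T+1$.
\end{proof}

\begin{remark}
Lemma \ref{lem_regulator} is numerically far weaker than the bounds of \cite{Fr}. The explicit lower bounds for volumes which \cite{Br} draws from those are not harmed by the correction, since $q_K\geq1$. The volumes tabulated there for $s\geq2$ have to be multiplied by $q_K$, however. We make no claim about which fields give the minimum in those dimensions.
\end{remark}

\end{document}
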